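# Removability at finite amplitude and the one-loop action of weakly nonlocal Starobinsky inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulchoakrungsun, Channuie and Samart recently gave a criterion for a small deformation of the Starobinsky potential to preserve the attractor predictions. In weakly nonlocal gravity they found $|\Delta n_s|\lesssim3\times10^{-4}$ for one choice of renormalization scale and $\Delta n_s$ up to $2\times10^{-2}$ for another, and they left the choice open. We extend the criterion to arbitrary amplitude and replace the choice of scale by a calculation. With $1+\mathcal R=(\ln V)'/(\ln V_{\rm St})'$, both leading predictions survive if and only if $d\ln(1+\mathcal R)/d\phi\to0$. For the Einstein-frame completion, we obtain the part of the on-shell one-loop action that depends on the nonlocality scale $\Lambda_*$, finite terms included, to all orders in $1/\Lambda_*$. Its logarithms contain $\Lambda_*$ and no curvature. The term of order $\Lambda_*^4$ is a constant, and the term of order $\Lambda_*^2$ turns the model into an E-model with $\alpha=1-35c_1\Lambda_*^2/96\pi^2M_{\rm P}^2$, where $c_1$ is an integral of the form factor. The estimate $3\times10^{-4}$ is thereby replaced by $1.4\times10^{-9}|c_1|$. For the Jordan-frame completion, we compute the term of order $\Lambda_*^4$. It is removable and raises $n_s$ by less than $8\times10^{-4}$ at the same $\Lambda_*$.

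## 1 Introduction

Starobinsky inflation [2] gives a spectral index $n_s\simeq1-2/N$ and a tensor-to-scalar ratio $r\simeq12/N^2$ at $N$ $e$-folds before the end of inflation. At the pivot value $N_*=55$ one has $n_s=0.9650$. Data from the Atacama Cosmology Telescope (ACT), combined with other surveys, give $0.9743\pm0.0034$ [3]. We use the difference, $9.3\times10^{-3}$, as a benchmark.

Ref. [1] asked whether gravitational loops in a weakly nonlocal completion [4–7] can supply this difference. Its authors showed that the first-order response to $V=V_{\rm St}(1+\Delta)$ is controlled by $\mathcal R=(V_{\rm St}/V_{\rm St}')\Delta'$. They then inserted the running couplings into the potential at a field-dependent scale $\mu(\phi)$ and omitted the finite loop terms. The result was removable for the Einstein-frame Hubble rate. For the Jordan-frame curvature it was not, and it could reach the ACT value. Determining the argument of the logarithm from the effective action is the first open problem listed in that paper.

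We draw on four groups of earlier results. Firstly, the description of slow roll by functions of $N$ is due to Refs. [8]. Deformations that keep $n_s$ and rescale $r$ are familiar from $\alpha$-attractors [9], and the radiative stability of exponential plateaus was discussed in Refs. [10]. Secondly, the Einstein-frame completion and its renormalizability are treated in Refs. [4, 5], and the beta functions of the Jordan-frame theory in Ref. [11]. Thirdly, heavy fields decouple in flat and curved space [12]. Ref. [1] mentions that a similar suppression is expected below $\Lambda_*$, but does not compute it. Fourthly, expanding the trace of a function of an operator in heat-kernel coefficients is the method of the spectral action [13].

Our findings fall under four headings.

- **(i) A criterion at finite amplitude.** We give the response without expanding in $\Delta$, and a necessary and sufficient condition for removability (Proposition 1).
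- **(ii) The argument of the logarithm.** The Einstein-frame determinant is the local determinant times a factor with a local expansion. The only logarithm in this factor is $\ln(\Lambda_*/\mu)$ (Proposition 2). Its on-shell beta functions follow.
- **(iii) A shift that needs no scale prescription.** In that completion, $\Delta n_s=-2.7\times10^{-5}c_1\Lambda_*^2/M_{\rm P}^2$ (Proposition 3). For $c_1$ of order a few, this is more than four orders of magnitude below the estimate of Ref. [1].
- **(iv) The Jordan-frame vacuum energy.** It is a finite, removable function of the curvature and cannot reach the ACT value in the window considered in Ref. [1] (Proposition 4).

We are not aware of earlier derivations of the criterion in (i) or of (ii)–(iv). Item (i) holds at first order in slow roll, and the others at one loop.

Section 2 contains the criterion and Sec. 3 the one-loop action. Section 4 applies them to inflation, Sec. 5 discusses the improvement scale and the limitations, and Sec. 6 concludes.

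## 2 Plateau inflation and its response at finite amplitude

### 2.1 Conventions

We set $M_{\rm P}=1$ and restore it in the main results. With $M$ the scalaron mass,

$$V_{\rm St}=V_0(1-e^{-a\phi})^2,\qquad V_0=\tfrac34M^2,\qquad a=\sqrt{2/3},\qquad y\equiv e^{a\phi}-1, \tag{2.1}$$

so that $(\ln V_{\rm St})'=2a/y$. At first order in slow roll,

$$dN=\frac{d\phi}{(\ln V)'},\qquad \epsilon=\tfrac12[(\ln V)']^2,\qquad r=16\epsilon,\qquad n_s-1=-2\epsilon+\frac{d\ln\epsilon}{dN}. \tag{2.2}$$

For $V_{\rm St}$, inflation ends at $y_e=2/\sqrt3$, and $N=\frac34[x-\ln(1+x)]_{y_e}^{y}$. Thus $N_*=55$ corresponds to $y_*=78.091$. The scalar amplitude fixes $V_0=1.12\times10^{-10}$ [1].

### 2.2 Exact response and removable deformations

Let $V$ be twice continuously differentiable, with $V>0$ and $V'>0$ for $\phi\ge\phi_{\rm end}>0$. Assume $\epsilon=1$ at $\phi_{\rm end}$ and $\epsilon<1$ beyond it, so that $N\to\infty$ as $\phi\to\infty$. We define

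$$1+\mathcal R=\frac{(\ln V)'}{(\ln V_{\rm St})'},\qquad \sigma=\frac{d\ln(1+\mathcal R)}{d\ln y},\qquad \lambda=(1-\sigma)\frac{1+y}{y}. \tag{2.3}$$

At first order in $\Delta$, this $\mathcal R$ is the functional of Ref. [1].

In terms of $Y=y/(1+\mathcal R)$, we have $\epsilon=4/3Y^2$, $dN/d\phi=Y/2a$ and $dY/d\phi=a\lambda Y$. Hence $dY/dN=\frac43\lambda$, with $Y=2/\sqrt3$ at $N=0$. Writing $Y=\frac43\mathcal N$, Eq. (2.2) gives

$$r=\frac{12}{\mathcal N^2},\qquad 1-n_s=\frac{2\lambda}{\mathcal N}+\frac{3}{2\mathcal N^2},\qquad \mathcal N=\frac{\sqrt3}{2}+\int_0^N\lambda\,dN'. \tag{2.4}$$

We call $V$ *removable* if $N^2r\to12$ and $N(1-n_s)\to2$ as $N\to\infty$.

**Proposition 1.** Under these hypotheses, for a deformation of any amplitude:

- (a) Eq. (2.4) holds at every $N$.
- (b) $N^2r\to12$ if and only if $[1+\mathcal R(\phi+c)]/[1+\mathcal R(\phi)]\to1$ for every constant $c$.
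- (c) $V$ is removable if and only if $\sigma\to0$.
- (d) If $\sigma\to k<1$, then $N(1-n_s)\to2$ and $N^2r\to12/(1-k)^2$.

*Proof.* Part (a) was derived above. In (d), $\lambda\to1-k$ implies $\mathcal N/N\to1-k$, and Eq. (2.4) gives both limits. The case $k=0$ is one direction of (c). Conversely, $N^2r\to12$ means $\mathcal N/N\to1$, and then $N(1-n_s)\to2$ forces $\lambda\to1$.

For (b), note that $d\ln N/d\phi=a\mathcal N/N$. If $\mathcal N/N\to1$, a shift of $\phi$ by $c$ asymptotically multiplies $N$, and hence $Y$, by $e^{ac}$. It does the same to $y$, so the ratio of the values of $1+\mathcal R=y/Y$ tends to one.

Conversely, that limit says that $L=Y/x$ is a slowly varying function of $x=e^{a\phi}$. Karamata's theorem [14] states that $\int^xL\,dx'\sim xL(x)$ for every positive, continuous, slowly varying $L$. Therefore $N=\frac34\int^xL\,dx'\sim\frac34Y=\mathcal N$. ∎

Boundedness of $\mathcal R$, which separates the classes of Ref. [1] in the linear regime, is thus neither necessary nor sufficient at finite amplitude. The unbounded example $1+\mathcal R\propto\phi^m$, with $m>0$, is removable. The bounded example $\mathcal R=\frac12\sin a\phi$ is not.

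Eq. (2.4) also gives a test at finite $N$. At any amplitude, the ACT central value requires $\lambda(N_*)<0.71(\langle\lambda\rangle+0.016)$, where $\langle\lambda\rangle$ is the mean over the last 55 $e$-folds.

### 2.3 Linear response in closed form

For Sec. 4.2 we need a convenient form of the linear limit. Put $q=y^2\partial_y\Delta$, so that $Y=y-\frac12(1+y)q$. The end point moves by $\frac12(1+y_e)q(y_e)$. Holding $N=\frac34\int Y\,dx/(1+x)$ fixed gives

$$\delta y=\frac{1+y}{2y}\Big[y_eq(y_e)+\int_{y_e}^yq\,dx\Big].$$

We insert this into $\delta\ln\epsilon=-[2\delta y-(1+y)q]/y$ and integrate by parts:

$$\delta\ln\epsilon=\frac{1+y}{y^2}\,I,\qquad I=\int_{y_e}^y\vartheta(x)\frac{dx}{x},\qquad \vartheta=y^3\partial_y^2(y\Delta). \tag{2.5}$$

Eq. (2.2) then yields

$$\Delta n_s=\frac{4(1+y)}{3y^4}\big[(1+y)\vartheta-(4+y)I\big]\;\overset{N=55}{=}\;(2.243\,\vartheta-2.328\,I)\times10^{-4}. \tag{2.6}$$

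This is the response of Ref. [1] in other variables. As a check, a constant added to the potential has $\Delta=\hat\rho(1+1/y)^2$ and $\vartheta=2\hat\rho$. It gives $\Delta n_s=-1.513\times10^{-3}\hat\rho$, the value reported there.

## 3 Weakly nonlocal completions and the one-loop action

### 3.1 The completions

We keep the names of Ref. [1]: class E is defined in the Einstein frame and class J in the Jordan frame. Class J is treated in Sec. 4.2. Loops are computed in Euclidean signature, and the resulting local terms are continued back.

Class E is built from

$$S_{\rm loc}=\int\!\sqrt g\,\big[-\tfrac12R+\tfrac12X+V\big],\qquad X=\phi_\mu\phi^\mu,\qquad\phi_\mu=\nabla_\mu\phi. \tag{3.1}$$

Its equations of motion, $E_i=0$, are

$$R_{\mu\nu}=\phi_\mu\phi_\nu+Vg_{\mu\nu},\qquad\Box\phi=V'. \tag{3.2}$$

With $\hat\Delta$ the Hessian of $S_{\rm loc}$, the completed action is [4, 5]

$$S_{\rm NL}=S_{\rm loc}+\tfrac12\big\langle E,\;\hat\Delta^{-1}\big(e^{\mathcal H(\hat\Delta/\Lambda_*^2)}-1\big)E\big\rangle. \tag{3.3}$$

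The inner product on field space is part of the definition [5]. For fluctuations $\Psi=(h_{\mu\nu},\chi)$, with $\delta g_{\mu\nu}=2h_{\mu\nu}$ and $\delta\phi=\chi$, we take the DeWitt form

$$\langle\Psi,\Psi\rangle=\int\!\sqrt g\,\big(h_{\mu\nu}h^{\mu\nu}-\tfrac12h^2+\chi^2\big). \tag{3.4}$$

Other choices are discussed in Sec. 4.1.

The function $\mathcal H$ is entire, with $\mathcal H(0)=0$. In a sector around the positive axis it obeys

$$\mathcal H(z)=n\ln z+\eta_0+\eta_1/z+\eta_2/z^2+O(|z|^{-3}). \tag{3.5}$$

This covers the asymptotically polynomial form factors of Ref. [7]. If the asymptotic polynomial is proportional to $\prod_i(z+m_i^2/\Lambda_*^2)$, then $\eta_1\Lambda_*^2=\sum_im_i^2$ and $\eta_2\Lambda_*^4=-\frac12\sum_im_i^4$.

### 3.2 Factorization of the determinant

The generator of diffeomorphisms and its adjoint are

$$\mathsf L\xi=\sqrt2\,\big(\nabla_{(\mu}\xi_{\nu)},\,\xi^\mu\phi_\mu\big),\qquad (\mathsf L^\dagger\Psi)_\nu=-\sqrt2\,\big(\nabla^\mu h_{\mu\nu}-\tfrac12\nabla_\nu h-\chi\phi_\nu\big).$$

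Define $D=\hat\Delta+\mathsf L\mathsf L^\dagger$ and $Q=\mathsf L^\dagger\mathsf L$. Both are of Laplace type (Appendix A).

On a solution, gauge invariance gives $\hat\Delta\mathsf L=0$ and $\mathsf L^\dagger\hat\Delta=0$. It follows that $D^j=\hat\Delta^j+\mathsf LQ^{j-1}\mathsf L^\dagger$ for all $j\ge1$. Suppressing $\Lambda_*$ in the arguments, we obtain

$$D\,e^{\mathcal H(D)}=\hat\Delta\,e^{\mathcal H(\hat\Delta)}+\mathsf L\,e^{\mathcal H(Q)}\mathsf L^\dagger. \tag{3.6}$$

The first term on the right is the on-shell Hessian of Eq. (3.3), since in the nonlocal term both factors $E$ must be varied. The second is the Hessian of the gauge-fixing term $\frac12\int\!\sqrt g\,(\mathsf L^\dagger\Psi)\cdot e^{\mathcal H(Q)}\mathsf L^\dagger\Psi$.

This gauge has Faddeev–Popov determinant $\det Q$, and its Gaussian weight has normalization $(\det e^{\mathcal H(Q)})^{1/2}$. Therefore

$$\Gamma_1=\Gamma_1^{\rm loc}+\Gamma_*,\qquad \Gamma_*=\tfrac12{\rm Tr}\,\mathcal H(D/\Lambda_*^2)-\tfrac12{\rm Tr}\,\mathcal H(Q/\Lambda_*^2). \tag{3.7}$$

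Here $\Gamma_1^{\rm loc}=\frac12{\rm Tr}\ln D-{\rm Tr}\ln Q$ is the one-loop action of the local model. It contains the ordinary inflationary loops [15] and does not depend on $\Lambda_*$. The whole one-loop effect of the completion is $\Gamma_*$.

### 3.3 Expansion below the nonlocality scale

Unlike $\ln z$, the function $\mathcal H(z)$ is regular at $z=0$. This makes $\Gamma_*$ local at every order in $1/\Lambda_*$. Define the heat-kernel densities by ${\rm Tr}\,e^{-tD}\sim(4\pi t)^{-2}\sum_kt^k\int\!\sqrt g\,b_k(D)$, and put $A_k=b_k(D)-b_k(Q)$.

**Proposition 2.** For any smooth potential, with the divergences subtracted at the scale $\mu$ as in Appendix B:

(a) $\Gamma_*$ has the asymptotic expansion

$$\Gamma_*\sim\frac1{32\pi^2}\sum_{k\ge0}c_k\Lambda_*^{4-2k}\int\!\sqrt g\,A_k. \tag{3.8}$$

Each $A_k$ is a polynomial in the curvature, $\phi_\mu$, their covariant derivatives, and $V$ and its derivatives.

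(b) The $c_k$ do not depend on the fields. With $\ell_*=\ln(\Lambda_*^2/\mu^2)$,

$$c_0=\bar c_0-\eta_2\ell_*,\quad c_1=\bar c_1-\eta_1\ell_*,\quad c_2=n\ell_*-\eta_0,\quad c_{k\ge3}=(-1)^k\mathcal H^{(k-2)}(0). \tag{3.9}$$

Here $\bar c_0$ is a number, and

$$\bar c_1=\lim_{Z\to\infty}\Big[\int_0^Z\mathcal H\,dz-nZ(\ln Z-1)-\eta_0Z-\eta_1\ln Z\Big]. \tag{3.10}$$

(c) On shell and up to total derivatives, with $\mathcal G$ the Gauss–Bonnet density,

$$A_0=7,\qquad A_1=-\tfrac{35}6X-\tfrac{10}3V-V'', \tag{3.11}$$

$$A_2=\tfrac{101}{90}\mathcal G+\tfrac{631}{120}X^2-\tfrac{63}{10}XV-\tfrac{89}{15}V^2+\tfrac12V''^2-\tfrac16XV''-\tfrac23VV''. \tag{3.12}$$

Parts (a) and (b) are proved in Appendix B, and part (c) in Appendix A. No slow-roll approximation is used.

## 4 Application to the Starobinsky attractor

### 4.1 Class E

Let $\delta=c_1\Lambda_*^2/32\pi^2$. Adding the first two terms of Eq. (3.8) to Eq. (3.1) gives

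$$-\tfrac12R+\tfrac12\big(1-\tfrac{35}3\delta\big)X+\big(1-\tfrac{10}3\delta\big)V-\delta\,V''+{\rm const}. \tag{4.1}$$

The use of $R=X+4V$ in $A_1$ amounts to a constant rescaling of the metric. The Starobinsky potential satisfies the linear equation

$$V_{\rm St}''=M^2-3aV_{\rm St}'-\tfrac43V_{\rm St}. \tag{4.2}$$

To first order in $\delta$, the potential in Eq. (4.1) is therefore

$$(1-2\delta)V_{\rm St}(\phi+3a\delta)+\rho,$$

with $\rho$ a constant. The prefactor is absorbed in $V_0$, and the shift in the origin of the field.

The constant $\rho$ is the same on the plateau as at the minimum. It is thus fixed by the present vacuum energy and can be set to zero. This is the usual tuning of the cosmological constant, and it leaves no separate condition to be imposed at the pivot scale. Normalizing the field canonically then proves the following.

**Proposition 3.** At one loop, the terms of order $\Lambda_*^4$ and $\Lambda_*^2$ in class E are equivalent to replacing $V_{\rm St}$ by

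$$V=\tilde V_0\Big(1-e^{-\sqrt{2/3\alpha}\,\phi/M_{\rm P}}\Big)^2,\qquad \alpha=1-\frac{35\,c_1}{96\pi^2}\frac{\Lambda_*^2}{M_{\rm P}^2}. \tag{4.3}$$

This equivalence holds between actions, so it is valid beyond slow roll and through the end of inflation. The next term, $A_2$, is of relative order $c_2V_0/16\pi^2\simeq7\times10^{-13}c_2$. Each further term carries another factor of order $M^2/\Lambda_*^2$.

Independence of $\mu$ gives the on-shell beta functions at these orders, which were not available to Ref. [1]:

$$B_\Lambda\equiv\mu\frac{d\rho_\Lambda}{d\mu}=\frac{7}{32\pi^2}\sum_im_i^4,\qquad \mu\frac{d\alpha}{d\mu}=\frac{35}{48\pi^2M_{\rm P}^2}\sum_im_i^2. \tag{4.4}$$

In this equation $\rho_\Lambda$ and $\alpha$ are the renormalized vacuum energy and kinetic coefficient of the Lagrangian.

The potential (4.3) falls under Proposition 1(d), with $k=1-\alpha^{-1/2}$. The leading tilt is preserved and $r$ is rescaled. At fixed $N_*=55$, Appendix C gives $\partial_\alpha n_s=7.37\times10^{-4}$ and $\partial_\alpha\ln r=0.910$. Hence

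$$\boxed{\;\Delta n_s=-2.7\times10^{-5}\,c_1\frac{\Lambda_*^2}{M_{\rm P}^2},\qquad \frac{\Delta r}{r}=-3.4\times10^{-2}\,c_1\frac{\Lambda_*^2}{M_{\rm P}^2}\;} \tag{4.5}$$

The estimate $3\times10^{-4}$ of Ref. [1] is attained at the top of its window, $\Lambda_*=7.07\times10^{-3}M_{\rm P}$. At that point Eq. (4.5) gives $\Delta n_s=-1.4\times10^{-9}c_1$. No naturalness condition on $\Lambda_*^4/V_0$ is needed at this order.

As an example, take $\mathcal H=\frac{\alpha_{\mathcal H}}2[\gamma_E+\Gamma(0,P^2)+\ln P^2]$ with $P=z^m$. Then $\eta_1=0$, and

$$c_1=\frac{\alpha_{\mathcal H}}2\int_0^\infty\Gamma(0,z^{2m})\,dz=\frac{\alpha_{\mathcal H}}2\,\Gamma\Big(\frac1{2m}\Big). \tag{4.6}$$

The cases $(\alpha_{\mathcal H},m)=(2,2),(2,3),(1,4)$ of Ref. [1] give $c_1=3.63,\ 5.57,\ 3.77$. The effect is thus nonzero even when the beta functions (4.4) vanish.

If $\eta_1\neq0$, then $c_1$ depends on the constant scale at which the tree value $\alpha=1$ is imposed. Lowering that scale from $\Lambda_*$ to the Hubble rate at the pivot changes $c_1$ by about $-14\eta_1$ at the top of the window. For all $|c_1|\le70$, one has $|\Delta n_s|<10^{-7}$ throughout the window.

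The form of Eq. (4.3) does not depend on the choice (3.4). Eq. (3.6) holds for every symmetric, nondegenerate, ultralocal inner product with constant coefficients. Appendix B applies whenever the leading symbols of $D$ and $Q$ have positive eigenvalues. By dimension, $A_1$ is then a constant combination of $R$, $X$, $\Box\phi$, $V$, $V'$ and $V''$. Eqs. (3.2) and (4.2) reduce any such combination to Eq. (4.3), with another number in place of 35.

### 4.2 The vacuum-energy channel in class J

The super-renormalizable Jordan-frame action is [4, 6]

$$S_{\rm J}=-\int\!\sqrt g\,\big[\tfrac12R+RF_R(\Box)R+CF_C(\Box)C\big], \tag{4.7}$$

where $C$ is the Weyl tensor. The form factors do not depend on the curvature. The flat-space spin-2 and spin-0 kernels are proportional to $p^2e^{\mathcal H_2}$ and $p^2(1+p^2/M^2)e^{\mathcal H_0}$.

We assume $e^{\mathcal H_2(z)}\ge z^3$ for $z=p^2/\Lambda_*^2>0$. The three examples above satisfy this, since they obey $e^{\mathcal H}\ge\max(1,z^4)$.

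On the Starobinsky solution, $R=3M^2y$. We isolate the term of order $\Lambda_*^4$ by taking $M\to0$ at fixed $y$ and $\Lambda_*$. In this limit the curvature is $O(M^2)$ and $\nabla R=O(M^3)$. Moreover, $F_R=\alpha_Re^{\mathcal H_0}+O(M^0)$, with $\alpha_R=1/12M^2$.

The second-order variation of the local part is

$$\alpha_R\,\delta^2(\sqrt gR^2)=\alpha_R\sqrt g\,(\delta R)^2+\tfrac12y\,\delta^2(\sqrt gR)-\alpha_RR^2\,\delta^2\!\sqrt g. \tag{4.8}$$

The last term is $O(M^2)$. The rest of $F_R$ contains a factor $\Box$, so an unvaried $R$ is always differentiated there and contributes at most $O(M)$. The Hessian therefore has three nonvanishing parts.

1. The term $\alpha_R\,\delta R\,e^{\mathcal H_0}\delta R$, with $\delta R$ the flat-space variation, is $O(M^{-2})$. It dominates the spin-0 sector and is independent of $y$.
2. Terms of order $M^0$ that contain one factor of this $\delta R$ change the determinant by a relative amount $O(M^2)$, because the spin-0 propagator is $O(M^2)$.
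3. The remaining terms are $\frac12(1+y)\delta^2(\sqrt gR)+\delta C\,F_C\,\delta C$ in flat space. They give the five spin-2 modes the kernel $p^2(y+e^{\mathcal H_2})$.

This kernel agrees with the tensor equation (3.28) of Ref. [4]. The gauge-fixing and ghost terms do not involve $y$. Subtracting the value at $y=0$, which is fixed by the present vacuum energy, we obtain the Jordan-frame energy density

$$U=\frac52\int\!\frac{d^4p}{(2\pi)^4}\ln\big(1+ye^{-\mathcal H_2}\big)=\frac{5\Lambda_*^4}{32\pi^2}J(y),\qquad J=\int_0^\infty z\ln\big(1+ye^{-\mathcal H_2(z)}\big)dz. \tag{4.9}$$

The integral converges and contains no $\mu$.

In the Einstein frame an energy density is multiplied by $(1+y)^{-2}$, while $V_{\rm St}=V_0y^2/(1+y)^2$. Thus

$$\Delta=\frac{U}{V_0y^2}=\frac52\hat\Lambda\,\frac{J(y)}{y^2},\qquad \hat\Lambda\equiv\frac{\Lambda_*^4}{16\pi^2V_0}. \tag{4.10}$$

The parameter $\hat\Lambda$ equals the $\hat B_\Lambda$ of Ref. [1] for its benchmark $\kappa_\Lambda=1$. It is $0.141$ at the top of the window.

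**Proposition 4.** The deformation (4.10) has $\sigma\to0$, and so meets the removability criterion. At first order in $\hat\Lambda$ and at $N_*=55$,

$$-1.21\times10^{-2}\,\hat\Lambda\;\le\;\Delta n_s\;\le\;5.41\times10^{-3}\,\hat\Lambda. \tag{4.11}$$

*Proof.* The bound on $\mathcal H_2$ gives $J=O(y^{2/3})$. Differentiating under the integral gives $y^2|J_{yy}|\le yJ_y\le J$. Hence $\mathcal R$ and $\sigma$ are $O(y^{-1/3})$.

Next, the identity $\ln(1+wy)/y=\int_0^wdt/(1+ty)$ yields

$$\vartheta(y)=5\hat\Lambda\int_0^\infty z\,\psi\big(ye^{-\mathcal H_2}\big)dz,\qquad \psi(s)=\int_0^s\frac{t^2\,dt}{(1+t)^3}.$$

The function $\psi$ is positive and increasing. Replacing $e^{-\mathcal H_2}$ by $z^{-3}$ and integrating by parts gives

$$0\le\vartheta\le\frac52\hat\Lambda\,y^{2/3}\int_0^\infty\frac{s^{4/3}\,ds}{(1+s)^3}=\frac{10\pi}{9\sqrt3}\,\hat\Lambda\,y^{2/3}.$$

At $y_*$, this implies $\vartheta\le36.83\hat\Lambda$ and $I\le51.91\hat\Lambda$. Eq. (2.6) then gives the lower bound.

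Finally, $\psi(s)/s^3$ is decreasing, so $\vartheta(x)\ge(x/y)^3\vartheta(y)$ for $x\le y$. Therefore $I\ge\frac13(1-y_e^3/y^3)\vartheta$. Eq. (2.6) gives $\Delta n_s\le1.468\times10^{-4}\vartheta$, which proves the upper bound. ∎

At $\hat\Lambda=0.032$, where the Jordan-frame prescription of Ref. [1] reaches the ACT value, Eq. (4.11) allows at most $1.8\times10^{-4}$. Table 1 compares the results at the top of the window.

| Completion | Improved potential [1] | One-loop determinant |
|---|---|---|
| Class E | $\lvert\Delta n_s\rvert\lesssim3\times10^{-4}$ | $\Delta n_s=-1.4\times10^{-9}c_1$ |
| Class J, order $\Lambda_*^4$ | $\Delta n_s=+2.0\times10^{-2}$ | $-1.8\times10^{-3}<\Delta n_s<7.7\times10^{-4}$ |

*Table 1. Shifts at $N_*=55$ and $\Lambda_*=7.07\times10^{-3}M_{\rm P}$.*

## 5 Discussion

### 5.1 The improvement scale

By Eqs. (3.9) and (4.4), the vacuum term of class E is

$$\rho_\Lambda(\mu)+B_\Lambda\ln\frac{\Lambda_*}{\mu}+{\rm const},\qquad \rho_\Lambda(\mu)=\rho_\Lambda(\mu_0)+B_\Lambda\ln\frac{\mu}{\mu_0}. \tag{5.1}$$

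An improvement at $\mu(\phi)$ keeps the running coupling and omits the explicit logarithm. It would be justified if that logarithm contained the Hubble rate or the curvature. Since it contains $\Lambda_*$, the omitted term cancels the field dependence of the retained one for every choice of $\mu(\phi)$. The same happens at order $\Lambda_*^2$.

In class J there is a further point. A Jordan-frame energy density enters $\Delta$ with the factor $y^{-2}$ of Eq. (4.10). Even $U\propto\ln R$ would therefore be removable. The large shift in Ref. [1] arises when the Jordan-frame logarithm multiplies an Einstein-frame constant.

Logarithms of the curvature do occur in the four-derivative terms generated by light modes. A term $R^2\ln R$ is not removable [1, 16]. Its coefficient relative to $\alpha_R$ is, however, of order $10^{-11}$ [1].

### 5.2 Assumptions and limitations

1. *Loop order.* Higher loops, additional matter and the operators sometimes added to make the theory finite are not included.
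2. *On-shell action.* We use Euclidean continuation and remove terms proportional to the equations of motion by field redefinitions, as is standard in the effective theory of inflation [17]. We have not carried out a separate in-in calculation.
3. *Local loops.* The class-E shifts are measured against the local model with its own loops. We have not evaluated $\Gamma_1^{\rm loc}$.
4. *Scheme.* A finite counterterm can change $\alpha$, but it does not change the form of Eq. (4.3). Inner products that give negative eigenvalues of the leading symbol are not covered.
5. *Class J.* Only the order $\Lambda_*^4$ is computed. The expansion parameter is $R/\Lambda_*^2$, which is $7\times10^{-4}$ at the top of the window, and the expansion fails for $\Lambda_*\lesssim5\times10^{14}$ GeV. We do not claim that the next order is removable. The complex poles of this class [4] are not addressed.
6. *Observables.* Numerical coefficients refer to first order in slow roll and fixed $N_*=55$.

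## 6 Conclusions

We have shown that a deformation of any amplitude preserves both leading Starobinsky predictions exactly when the logarithmic slope of $1+\mathcal R$ tends to zero.

For the Einstein-frame completion, the one-loop calculation settles the scale question raised in Ref. [1]. The logarithms produced by the completion contain only $\Lambda_*/\mu$, and the running vacuum energy has no effect on inflation. What remains is a change of $\alpha$ of order $\Lambda_*^2/M_{\rm P}^2$. For the form factors examined, it shifts $n_s$ by less than $10^{-8}$ throughout the window of Ref. [1].

For the Jordan-frame completion, the vacuum-energy channel is finite and removable. Its upward shift is at least twelve times smaller than the ACT displacement. The order $\Lambda_*^2$ in that class, and the higher loops in both classes, remain open.

## A Hessian and heat-kernel coefficients

Let $f_\nu=\nabla^\mu h_{\mu\nu}-\frac12\nabla_\nu h$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and $[h]^2=h_{\mu\nu}h^{\mu\nu}-\frac12h^2$. After integration by parts, the quadratic terms of Eq. (3.1) are

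$$\mathcal L_{\rm g}=-\tfrac12h^{\mu\nu}\Box h_{\mu\nu}+\tfrac14h\Box h-f^2-R_{\mu\alpha\nu\beta}h^{\mu\nu}h^{\alpha\beta}-R^{\mu\nu}(h_{\mu\alpha}h_\nu{}^\alpha-hh_{\mu\nu})+\tfrac12R[h]^2,$$

$$\begin{aligned}\mathcal L_{\rm m}={}&\tfrac12\chi(V''-\Box)\chi+2\chi f^\mu\phi_\mu+2\chi h^{\mu\nu}\phi_{\mu\nu}+\chi h(V'-\Box\phi)\\&+\phi^\mu\phi^\nu(2h_{\mu\alpha}h_\nu{}^\alpha-hh_{\mu\nu})-(\tfrac12X+V)[h]^2.\end{aligned}$$

Adding $\frac12(\mathsf L^\dagger\Psi)^2=(f_\nu-\chi\phi_\nu)^2$ cancels every term containing $f$. With Eqs. (3.2) and (3.4), we obtain

$$\begin{aligned}(D\Psi)_{\mu\nu}&=-\Box h_{\mu\nu}-2R_{\mu\alpha\nu\beta}h^{\alpha\beta}+2\phi^\alpha\phi_{(\mu}h_{\nu)\alpha}+(2\phi_{\mu\nu}-g_{\mu\nu}V')\chi,\\(D\Psi)_\chi&=(-\Box+V''+2X)\chi+2\phi^{\mu\nu}h_{\mu\nu},\\(Q\xi)_\mu&=-\Box\xi_\mu+(2\phi_\mu\phi_\nu-R_{\mu\nu})\xi^\nu.\end{aligned} \tag{A.1}$$

For an operator $-\Box+\mathcal E$ with bundle curvature $\Omega_{\mu\nu}$, the standard coefficients are [18]

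$$b_0={\rm tr}\,1,\qquad b_1={\rm tr}(\tfrac16R-\mathcal E),$$

$$b_2={\rm tr}\big[\tfrac1{180}({\rm Riem}^2-{\rm Ric}^2)+\tfrac12(\mathcal E-\tfrac16R)^2+\tfrac1{12}\Omega^2\big],$$

up to total derivatives. The required traces are as follows.

| | ${\rm tr}\,1$ | ${\rm tr}\,\mathcal E$ | ${\rm tr}\,\mathcal E^2$ | ${\rm tr}\,\Omega^2$ |
|---|---|---|---|---|
| $D$ | 11 | $R+7X+V''$ | $3{\rm Riem}^2+7X^2-4XV+V''^2$ | $-6{\rm Riem}^2$ |
| $Q$ | 4 | $2X-R$ | $X^2-2XV+4V^2$ | $-{\rm Riem}^2$ |

For $D$, the tensor block contributes $R+5X$ to ${\rm tr}\,\mathcal E$. The trace ${\rm tr}\,\mathcal E^2$ has three parts:

- the tensor block gives $3{\rm Riem}^2+4X(X+V)+7X^2$;
- the scalar block gives $(V''+2X)^2$;
- the mixed blocks give $8\phi_{\mu\nu}\phi^{\mu\nu}-4V'^2$, which integrates by parts to $-4XV''-8X(X+V)$.

It follows that $A_0=7$ and $A_1=-\frac56R-5X-V''$. With $R=X+4V$, this is Eq. (3.11).

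On shell, ${\rm Ric}^2=X^2+2XV+4V^2$ and ${\rm Riem}^2=\mathcal G+3X^2$. Hence

$$b_2(D)=\tfrac{191}{180}\mathcal G+\tfrac{653}{120}X^2-\tfrac{69}{10}XV-\tfrac7{15}V^2+\tfrac12V''^2-\tfrac16XV''-\tfrac23VV'',$$

$$b_2(Q)=-\tfrac{11}{180}\mathcal G+\tfrac{11}{60}X^2-\tfrac35XV+\tfrac{82}{15}V^2.$$

Their difference is Eq. (3.12).

Two known results check these expressions. The divergence of the local theory is governed by $b_2(D)-2b_2(Q)$. For $V=0$ its nontopological part is $\frac{203}{40}R^2$, the result of 't Hooft and Veltman [19] in this normalization. For constant $\phi$ and $V$ it is $\frac{213}{180}\mathcal G-\frac{57}5V^2$. This equals the pure-gravity value $\frac{212}{180}\mathcal G-\frac{58}5V^2$ of Christensen and Duff [20] plus that of one scalar.

## B Expansion of the traces

We take a Laplace-type operator $\mathcal D$, not necessarily self-adjoint, on any closed four-manifold. No field equation is used here. The coefficients are integrals of universal local densities, on which Eq. (3.2) is imposed afterwards. Write $B_k=\int\!\sqrt g\,b_k(\mathcal D)$.

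The functions $1$, $\ln z$, $z$ and $z^2$ are linearly independent. We can therefore choose four points $z_j>0$ and real weights $w_j$ such that

$$\sum w_j=n,\quad\sum w_j\ln z_j=-\eta_0,\quad\sum w_jz_j=\eta_1,\quad\sum w_jz_j^2=-2\eta_2.$$

Then $F=\mathcal H-\sum_jw_j\ln(1+z/z_j)$ is $O(|z|^{-3})$ in the sector, holomorphic near the origin, and zero at $z=0$. The renormalized trace is

$${\rm Tr}\,\mathcal H(\mathcal D/\Lambda_*^2)=\sum_jw_j\ln{\det}_\zeta\frac{\mathcal D+z_j\Lambda_*^2}{\mu^2}+{\rm Tr}\,F(\mathcal D/\Lambda_*^2), \tag{B.1}$$

where the last trace converges.

With $L=\ln(m^2/\mu^2)$, each determinant has the standard large-mass expansion [18]

$$16\pi^2\ln{\det}_\zeta\frac{\mathcal D+m^2}{\mu^2}\sim\tfrac12m^4(L-\tfrac32)B_0-m^2(L-1)B_1+LB_2-\sum_{k\ge3}(k-3)!\,m^{4-2k}B_k. \tag{B.2}$$

For the last term of Eq. (B.1) we use the resolvent theorem of Seeley [21]. Outside any sector around the positive axis, every $\nu$ of sufficiently large modulus lies in the resolvent set. Uniformly in that region,

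$${\rm Tr}(\mathcal D-\nu)^{-3}=\frac1{32\pi^2}\sum_{k<K}k!\,B_k(-\nu)^{-k-1}+O(|\nu|^{-K-1}). \tag{B.3}$$

Eqs. (B.2) and (B.3) also hold for second-order elliptic operators whose leading symbols have positive eigenvalues.

Put $W(z)=\int_z^\infty(t-z)F(t)\,dt$, so that $W''=F$ and $W=O(1/|z|)$. Let $\mathcal C$ be the boundary of the union of a narrow sector and a small disc about the origin. For large $\Lambda_*$ it encloses the spectrum of $\mathcal D/\Lambda_*^2$, and

$${\rm Tr}\,F(\mathcal D/\Lambda_*^2)=\frac1{\pi i}\oint_{\mathcal C}W(z)\,{\rm Tr}\,(z-\mathcal D/\Lambda_*^2)^{-3}\,dz.$$

The contour stays away from zero, so Eq. (B.3) applies uniformly with $\nu=z\Lambda_*^2$, and its remainder is integrable. Cauchy's formula gives

$$16\pi^2\,{\rm Tr}\,F=\sum_{k<K}(-1)^kW^{(k)}(0)\,\Lambda_*^{4-2k}B_k+O(\Lambda_*^{4-2K}). \tag{B.4}$$

Here $W(0)=\int_0^\infty zF\,dz$ and $-W'(0)=\int_0^\infty F\,dz$, while $W^{(k)}(0)=F^{(k-2)}(0)$ for $k\ge2$.

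Inserting Eqs. (B.2) and (B.4) into Eq. (B.1) proves Eqs. (3.8) and (3.9), with

$$\bar c_0=\tfrac12\sum w_jz_j^2(\ln z_j-\tfrac32)+\int_0^\infty zF\,dz,\qquad\bar c_1=\sum w_jz_j(1-\ln z_j)+\int_0^\infty F\,dz.$$

Finally, Eq. (3.10) follows from

$$\int_0^Z\ln(1+z/z_j)\,dz=Z(\ln Z-1-\ln z_j)+z_j\ln Z+z_j(1-\ln z_j)+o(1).$$

## C Response to $\alpha$

For the potential (4.3), let $y=e^{\sqrt{2/3\alpha}\,\phi}-1$. Eq. (2.2) gives

$$\epsilon=\frac4{3\alpha y^2},\qquad1-n_s=\frac{8(y+2)}{3\alpha y^2},\qquad N=\frac{3\alpha}4\big[x-\ln(1+x)\big]_{y_e/\sqrt\alpha}^{y}.$$

Differentiating at fixed $N$ and setting $\alpha=1$, we find

$$\partial_\alpha y=-\frac{1+y}y\Big[\frac{4N}3+\frac{y_e^2}{2(1+y_e)}\Big],$$

$$\partial_\alpha n_s=\frac8{3y^3}\big[y(y+2)+(y+4)\partial_\alpha y\big],\qquad\partial_\alpha\ln r=-1-\frac{2\partial_\alpha y}y.$$

At $N=55$, $\partial_\alpha y=-74.586$, which gives the values used in Eq. (4.5).
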